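\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\overline{\mathbb{R}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Eb}{\mathrm{E}^{\mathrm b}}
\newcommand{\Ik}{\mathrm{I}\mathbf{k}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\DE}{\mathrm{D}^{\mathrm E}}
\newcommand{\sh}{\mathsf{sh}}
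\newcommand{\Ish}{\mathrm{I}\mathsf{sh}}
\newcommand{\ex}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rb}{\mathsf{rb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\FHom}{\operatorname{RHom}^{\mathrm E}}
\newcommand{\rihom}{\mathrm{R}\mathcal{I}hom}
\newcommand{\cihom}{\mathrm{R}\mathcal{I}hom^{+}}
\newcommand{\rsect}{\mathrm{R}\varGamma}
\newcommand{\ctens}{\mathbin{\overset{+}{\otimes}}}
\newcommand{\cetens}{\mathbin{\overset{+}{\boxtimes}}}
\newcommand{\indlim}{\mathop{\text{``$\varinjlim$''}}\limits}

\begin{document}

\title{On the germ formula for enhanced ind-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Agnolo and Kashiwara expressed the germs of the sheafification of enhanced restriction, specialization and microlocalization as inductive limits over power functions, for weakly $\R$-constructible objects. We prove germ formulas for arbitrary enhanced ind-sheaves, and determine exactly which families of functions can be used. For stable ind-constructible objects, such as enhanced holomorphic functions, no limit is needed: each germ is computed by one explicit test object. We extend the formula to arbitrary morphisms of compact subanalytic spaces and arbitrary constructible test objects, and obtain a duality of Serre type.
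\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a real analytic manifold, and $i\colon N\to M$ the embedding of a closed submanifold of positive codimension. In \cite{DK21}, D'Agnolo and Kashiwara studied the sheafification functor $\sh$ from enhanced ind-sheaves to sheaves. Under the Riemann-Hilbert correspondence of \cite{DK16}, it corresponds to the regularization of holonomic $\mathcal D$-modules. It does not commute with restriction to $N$, and their \emph{germ formula} describes what is obtained by restricting first. Let $\varphi\geq0$ be a continuous subanalytic function with zero set $N$, and $y_0\in N$. For $K$ \emph{weakly $\R$-constructible}, \cite[Proposition~4.1]{DK21} states that
\begin{equation}\label{eq:DK}
\sh(\E i^{-1}K)_{y_0}\simeq
\varinjlim_{U\ni y_0,\ \delta,\varepsilon\to0+}
\FHom\bigl(\Q\kk_{\{x\in U,\ 0\leq t<\delta\varphi(x)^{-\varepsilon}\}},K\bigr).
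\end{equation}
Similar formulas for the enhanced specialization $\E\nu_N$ and microlocalization $\E\mu_N$ of \cite{DKnu} are given in \cite[Lemma~5.3]{DK21}.

The constructibility hypothesis excludes the object $\mathcal O^\E_X$ of enhanced holomorphic functions, as well as the enhanced de Rham complexes of non-holonomic coherent $\mathcal D$-modules. These objects are only \emph{ind-constructible} (see \S\ref{sse:ind}). Moreover, since $\sh$ is not conservative, \eqref{eq:DK} gives only partial information on $\E i^{-1}K$. Our aim is to remove both limitations.

Call \emph{gauge} a continuous non-increasing function $h\colon[0,+\infty)\to(0,+\infty]$ which is infinite exactly at $0$.

\begin{theorem*}
Let $K$ be a stable enhanced ind-sheaf.
\begin{itemize}
\item[(i)] The germ formulas for $\E i^{-1}$, $\E\nu_N$ and $\E\mu_N$ hold with no further hypothesis on $K$, if the powers $\delta s^{-\varepsilon}$ are replaced by all gauges. They hold with the powers if $K$ is ind-constructible.
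\item[(ii)] A filtrant family of gauges can replace the powers in \eqref{eq:DK} for all $K$ if and only if every gauge is bounded from below, near $0$, by a member of the family. It can do so for all $\R$-constructible $K$, or for all ind-constructible $K$, if and only if the same is true of every power. In particular, \eqref{eq:DK} is false in general.
\item[(iii)] Let $K$ be ind-constructible. Take coordinates $(x,y)$ centered at $y_0$ with $N=\{x=0\}$, and $c\gg0$. Then, for $\xi_0\in(T_N^*M)_{y_0}$, one has
\[
\sh(\E\mu_NK)_{\xi_0}\simeq\FHom(\Q\kk_A,K),
\]
where
\[
A=\Bigl\{t\geq c,\ |x|<e^{-t},\ |y|<\frac1{\log t},\ \langle x,\xi_0\rangle\geq\frac{|x|}{\log t}\Bigr\}.
\]
There are similar formulas for $\E i^{-1}$ and $\E\nu_N$.
\item[(iv)] For any morphism $f$ of compact subanalytic spaces there is a functor $f_h$, given by an explicit kernel, such that
\[
\FHom(L,\E f^{-1}K)\simeq\FHom(f_hL,K)
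\]
for $L$ $\R$-constructible and $K$ ind-constructible.
\end{itemize}
\end{theorem*}

In (i), stability can also be dropped, after a small and necessary correction of the test objects. In (iii), the variable $t$ takes over the role of the indices of the inductive limit. The set $A$ is not subanalytic, and we show that for $\E i^{-1}$ no ind-constructible test object exists. For $\R$-constructible $K$, statement (iv) determines $\E f^{-1}K$ itself, by Yoneda's lemma.

The shape of the test objects in (i), the use of the \L ojasiewicz inequality, and the reduction of microlocalization to the real blow-up and the zero section come from \cite{DK21}. A one-dimensional precursor is the multiplicity test functor of \cite{DK18}. The proof in \cite{DK21} relies on a triangulation theorem for sections of weakly constructible sheaves. We instead push forward to dimension two or three, where a constructible sheaf is constant on a cusp containing the relevant part of the test set. Related uses of sheafification, in the holonomic or constructible setting, are found in \cite{DK23,HH}, and its version for enhanced subanalytic sheaves in \cite{Ito}. We are not aware of an earlier extension of \eqref{eq:DK} beyond the weakly constructible case.

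The paper is organized as follows. In \S\ref{se:not} we fix notations and discuss ind-constructible objects and gauges. The formulas for restriction, and their optimality, are proved in \S\ref{se:germ}. Specialization and microlocalization are treated in \S\ref{se:numu}. In \S\ref{se:inv} we prove (iv), its analogue for $\E\nu_N$ and $\E\mu_N$, and a duality of Serre type. Appendix~\ref{se:app} contains the two sheaf-theoretic results on which the proofs rest.

\section{Notations and complements}\label{se:not}

We follow the notations of \cite{DK21}, whose statements are numbered as in the arXiv version. References are made to \cite{KS90} for sheaves, \cite{KS01} for ind-sheaves, \cite{DK16} for enhanced ind-sheaves, and \cite{BM} for subanalytic sets. We fix a field $\kk$. Subanalytic maps are assumed to be continuous.

\subsection{Enhanced ind-sheaves}
Let $M$ be a good space, and $\pi\colon M\times\R_\infty\to M$ the projection. We write $\Q\colon\Db(\Ik_{M\times\cR})\to\Eb(\Ik_M)$ for the quotient functor, and set
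\[
\Hom^j(K_1,K_2):=\Hom(K_1,K_2[j])\simeq H^j\FHom(K_1,K_2).
\]
The same notation $\Hom^j$ is used for ind-sheaves.

Let $A\subset M\times\R$ be a locally closed subset whose non-empty fibers over $M$ are intervals $[a,b)$, with $b\leq+\infty$. Then $\RR\pi_!\kk_A\simeq0$, so that $\mathrm L^\E\Q\kk_A\simeq\kk_A$, and
\begin{equation}\label{eq:hom}
\Hom^j(\Q\kk_A,\Q F)\simeq\Hom^j(\kk_A,F)\quad\text{for }F\in\Db(\Ik_{M\times\cR}).
\end{equation}
For $S\subset M$ locally closed and $-\infty\leq\varphi_-\leq\varphi_+<+\infty$ continuous on $S$, set
\[
\ex_S^{\varphi_+\rhd\varphi_-}:=\Q\kk_{\{x\in S,\ -\varphi_+(x)\leq t<-\varphi_-(x)\}},
\qquad \ex^0_S:=\ex_S^{0\rhd-\infty}.
\]

Recall that $\sh=\alpha\,\Ish$, where on $\Eb_+(\Ik_M)$ the functor $\Ish$ is right adjoint to $\epsilon^+\colon F\mapsto\Q(\kk_{\{t\geq0\}}\otimes\pi^{-1}F)$. The summand $\Eb_-(\Ik_M)$ is treated by changing $t$ into $-t$. On a bordered space, $\sh$ only depends on the restriction to the interior \cite[Lemma~3.5]{DK21}. Thus, for germ formulas it is enough to consider $\Eb_+$ on good spaces.

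\begin{lemma}\label{lem:stalk}
For $K\in\Eb_+(\Ik_M)$ and $T\subset M$ compact, one has
\[
H^j(T;\sh K)\simeq\varinjlim_V\Hom^j(\ex^0_V,K),
\]
where $V$ ranges over the open neighborhoods of $T$.
\end{lemma}

\begin{proof}
One has $\Hom^j(\ex_V^0,K)\simeq\Hom^j(\kk_V,\Ish K)$ and $H^j(V;\sh K)\simeq\Hom^j(\beta\kk_V,\Ish K)$. The two systems have the same limit, since $\kk_{V'}\to\kk_V$ factors through $\beta\kk_V$ for $V'$ relatively compact in $V$.
\end{proof}

An object $K\in\Eb_+(\Ik_M)$ is stable if $K\simeq\kk_M^\E\ctens K$ or, equivalently, $\cihom(\kk_M^\E,K)\simeq K$. Hence stability is preserved by $\E f^{-1}$, $\E f^!$, $\E f_*$, and by convolution with any object.

\begin{lemma}\label{lem:bounded}
If $K$ is stable and $\varphi_+-\varphi_-$ is bounded on $S$, then
\[
\FHom(\ex_S^{\varphi_+\rhd\varphi_-},K)\simeq0.
\]
\end{lemma}

\begin{proof}
We may replace the first argument with its convolution with $\kk_M^\E$, that is, with the ind-limit of its translates by $a\to+\infty$. The transition morphism from $a$ to $a'$ vanishes for $a'-a\geq\sup(\varphi_+-\varphi_-)$.
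\end{proof}

\subsection{Ind-constructible objects}\label{sse:ind}
Let $X$ be a good space, and $\Db_c(\kk_X)$ the category of objects of $\Db(\kk_X)$ with compact support. By \cite[\S15.4]{KS06} and \cite[Proposition~2.2.2]{DK16}, there is a functor
\[
J\colon\Db(\Ik_X)\to\operatorname{Ind}(\Db_c(\kk_X))
\]
such that, if $JF\simeq\indlim_\lambda F_\lambda$, then
\begin{equation}\label{eq:J}
\Hom^j(G,F)\simeq\varinjlim_\lambda\Hom^j(G,F_\lambda)\quad\text{for }G\in\Db_c(\kk_X).
\end{equation}
It commutes with filtrant ind-limits of sheaves, with $\otimes$, $f^{-1}$, $f^!$, $\RR f_{!!}$, and with $\rihom(G,\ast)$ for $G\in\Db(\kk_X)$.

\begin{definition}
Let $X$ and $M$ be subanalytic spaces. We say that $F\in\Db(\Ik_X)$ is \emph{ind-constructible} if the $F_\lambda$ above can be chosen weakly $\R$-constructible. We say that $K\in\Eb(\Ik_M)$ is ind-constructible if so is the extension by zero of $\mathrm L^\E K$ to $M\times\cR$.
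\end{definition}

The condition on $F$ amounts to asking that any morphism $G\to F$, with $G\in\Db_c(\kk_X)$, factors through a weakly $\R$-constructible object of $\Db_c(\kk_X)$.

\begin{lemma}\label{lem:ind}
Ind-constructible enhanced ind-sheaves form a triangulated subcategory, and ind-constructibility is a local property. It is preserved by $\ctens$, $\cetens$, by $\E f^{-1}$ and $\E f^!$ for $f$ subanalytic, and by $\rihom(\pi^{-1}\kk_U,\ast)$ for $U$ open subanalytic.
\end{lemma}

\begin{proof}
Let $F'\to F\to F''\xrightarrow{+1}$ be a distinguished triangle of ind-sheaves with $F'$ and $F''$ ind-constructible, and let $G\to F$ be as above. Factor $G\to F''$ through a weakly $\R$-constructible $C''$, and choose a triangle $G'\to G\to C''\xrightarrow{+1}$. Then $G'\to F$ factors through $F'$, and hence through a weakly $\R$-constructible $C'$. It follows that $G\to F$ factors through the cone of $G'\to G\oplus C'$, which is an extension of $C''$ by $C'$. This proves the first assertion. Locality follows from the Mayer-Vietoris triangle, since $G$ has compact support.

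The operations in the statement, as well as $\mathrm L^\E\Q$, are composed of operations on the spaces $M\times\cR{}^n$ which commute with $J$ and preserve weak $\R$-constructibility. This gives the last assertion.
\end{proof}

\begin{example}
Weakly $\R$-constructible enhanced ind-sheaves are stable and ind-constructible. The object $\Q F$ is ind-constructible if the cohomologies of $F$ are subanalytic sheaves, i.e.\ ind-objects of $\R$-constructible sheaves. Tempered distributions form such an ind-sheaf \cite[\S7]{KS01}. Hence, on a complex manifold, the stable object $\mathcal O_X^\E$ is ind-constructible. By local free resolutions, so is the enhanced de Rham complex of any coherent $\mathcal D_X$-module.
\end{example}

\subsection{Gauges}\label{sse:gauge}
Gauges were defined in the Introduction. We use the convention $1/{+\infty}=0$. A non-empty family $\HH$ of gauges is \emph{filtrant} if for any $h_1,h_2\in\HH$ there is $h\in\HH$ with $h\leq\min(h_1,h_2)$ near $0$.

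\begin{definition}
A filtrant family $\HH$ is \emph{complete} if for any gauge $g$ there is $h\in\HH$ with $h\leq g$ near $0$. It is \emph{slow} if this holds for $g(s)=s^{-\varepsilon}$, for any $\varepsilon>0$. A gauge $h$ is \emph{slow} if $\{h\}$ is slow. A gauge $H$ is \emph{fast} if, for any $n$, one has $H(s)\geq s^{-n}$ near $0$.
\end{definition}

The family of all gauges is complete, and the family of powers $\delta s^{-\varepsilon}$ is slow. The gauge $\max(1,-\log s)$ is slow, and $e^{1/s}$ is fast. No countable family $\{h_k\}$ is complete. Indeed, choose $s_n$ strictly decreasing to $0$ with $h_k(s_n)>n$ for $k\leq n$, and take $g$ with $g(s_n)=n$.

Let $\varphi\colon M\to\R_{\geq0}$ be continuous, set $N=\varphi^{-1}(0)$, and let $i\colon N\to M$ be the embedding. For $K\in\Eb_+(\Ik_M)$, we will consider the following two situations.
\begin{itemize}
\item[(A)] $\HH$ is complete. Nothing is assumed on $M$, $\varphi$ or $K$.
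\item[(B)] $\HH$ is slow, $M$ and $\varphi$ are subanalytic, and $K$ is ind-constructible.
\end{itemize}
For $S\subset M$ locally closed and $h$ a gauge, set
\[
\PP^h_S:=\Q\kk_{\{x\in S,\ -1/h(\varphi(x))\leq t<h(\varphi(x))\}}.
\]
Note that $\E i^{-1}\PP^h_S\simeq\ex^0_{S\cap N}$. If $U'\subset U$ are open and $h'(\varphi)\leq h(\varphi)$ on $U'$, there is a morphism $\PP^{h'}_{U'}\to\PP^h_U$ which is the identity on the common non-zero stalks. All transition morphisms below are of this kind.

If $K$ is stable and $S$ is relatively compact, Lemma~\ref{lem:bounded} gives
\begin{equation}\label{eq:stable}
\FHom(\PP^h_S,K)\simeq\FHom(\ex_S^{0\rhd-h(\varphi)},K).
\end{equation}

\section{Germ formula}\label{se:germ}

We keep the notations of \S\ref{sse:gauge}. We first compute the sections of $\E i^{-1}K$ on a locally closed subset, using Appendix~\ref{se:app}, and then pass to germs.

\subsection{Sections and germs}
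Let $\rho,\rho'\colon M\to\R_{\geq0}$ be continuous functions, subanalytic in case (B), such that $\rho$ has compact support. For $h\in\HH$ and $\eta>0$ with $h(\eta)>1$, set
\begin{equation}\label{eq:S}
S=\{\varphi=0,\ \rho'=0<\rho\},\qquad
S_{h,\eta}=\{\varphi<\eta,\ \rho'\leq1/h(\varphi)<\rho\}.
\end{equation}
The pairs $(h,\eta)$ form a filtrant set, where $(h',\eta')$ follows $(h,\eta)$ if $\eta'\leq\eta$ and $h'\leq h$ on $[0,\eta']$.

\begin{proposition}\label{pro:sect}
Assume {\rm(A)} or {\rm(B)}. Then restriction to $N$ induces an isomorphism
\[
\varinjlim_{h,\eta}\Hom^j(\PP^h_{S_{h,\eta}},K)\xrightarrow{\ \sim\ }\Hom^j(\ex^0_S,\E i^{-1}K).
\]
\end{proposition}

\begin{proof}
Write $K=\Q F$ with $F\in\Db(\Ik_{M\times\cR})$, ind-constructible in case (B). On $M\times\cR$, consider the continuous functions
\[
\tilde\rho(x,t)=\min\bigl(\rho(x),1/|t|\bigr),\qquad
\tilde\rho'(x,t)=\min\bigl(1,\max(\rho'(x),-t)\bigr).
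\]
They are subanalytic in case (B), and $\tilde\rho$ has compact support. Since $h(\eta)>1$, the sets \eqref{eq:S} attached to $(\varphi,\tilde\rho,\tilde\rho')$ are
\[
S\times[0,+\infty)\quad\text{and}\quad
\{x\in S_{h,\eta},\ -1/h(\varphi(x))\leq t<h(\varphi(x))\}.
\]
The statement then follows from \eqref{eq:hom} and Proposition~\ref{pro:taut}.
\end{proof}

\begin{theorem}\label{thm:germ}
Assume {\rm(A)} or {\rm(B)}, and let $T\subset N$ be compact. Then restriction to $N$ induces an isomorphism
\[
\varinjlim_{h\in\HH,\ U}\Hom^j(\PP^h_U,K)\xrightarrow{\ \sim\ }H^j\bigl(T;\sh(\E i^{-1}K)\bigr),
\]
where $U$ ranges over the open neighborhoods of $T$ in $M$. If $K$ is stable, one can replace $\PP^h_U$ with $\ex_U^{0\rhd-h(\varphi)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stalk}, the target is $\varinjlim_U\Hom^j(\ex^0_{U\cap N},\E i^{-1}K)$. The sets $\{\rho>0\}$, with $\rho$ as above and positive on $T$, form a fundamental system of neighborhoods of $T$. We take $\rho'=0$, so that $S_{h,\eta}$ is an open neighborhood of $T$. Surjectivity is then given by Proposition~\ref{pro:sect}.

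Let $a\in\Hom^j(\PP^h_U,K)$ have zero image. Choose $\rho$ such that $\{\rho>0\}\subset U$ and $a$ restricts to zero on $S$. By Proposition~\ref{pro:sect}, $a$ vanishes on $\PP^{h'}_{S_{h',\eta'}}$ for some $(h',\eta')$. This proves injectivity. The last assertion is \eqref{eq:stable}.
\end{proof}

Taking in (B) the family of powers and a weakly $\R$-constructible $K$, one recovers \cite[Proposition~4.1]{DK21}.

\begin{example}
For non-stable objects, the lower bound $-1/h(\varphi)$ cannot be replaced by $0$. Let $M=\R$, $\varphi=|x|$ and $K=\Q\kk_{\{t\geq-|x|\}}$. Then $\sh(\E i^{-1}K)\simeq\kk$. However, $\Hom(\ex_U^{0\rhd-h(\varphi)},K)=0$ for any open interval $U\ni0$, since the set $\{x\in U,\ -|x|\leq t<h(|x|)\}$ is connected and meets $\{t<0\}$.
\end{example}

\subsection{A single test object}
Let $M$ and $\varphi$ be subanalytic, and let $r\colon M\to\R_{\geq0}$ be a subanalytic function such that $T=N\cap r^{-1}(0)$ is compact. For gauges $h$ and $H$, set
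\[
\psi:=\min\bigl(h(\varphi),H(r)\bigr).
\]
This function is infinite exactly on $T$.

\begin{theorem}\label{thm:one}
Let $h$ be slow and $H$ fast. Let $U$ be any relatively compact open neighborhood of $T$. For $K$ stable and ind-constructible, there is a functorial isomorphism
\[
\rsect\bigl(T;\sh(\E i^{-1}K)\bigr)\simeq\FHom(\ex_U^{0\rhd-\psi},K).
\]
\end{theorem}

\begin{proof}
Consider the distinguished triangle
\[
\ex_U^{0\rhd-\psi}\to\ex_U^{0\rhd-h(\varphi)}\to\Q\kk_{\{x\in U,\ H(r(x))\leq t<h(\varphi(x))\}}\xrightarrow{+1}.
\]
Let $U_0$ be a relatively compact subanalytic open neighborhood of $T$. The sets $U_0\cap\{\varphi<\eta,\ r<\eta\}$ form a fundamental system of neighborhoods of $T$. Hence, \eqref{eq:hom} and Proposition~\ref{pro:van} give
\begin{equation}\label{eq:psi}
\varinjlim_U\Hom^j(\ex_U^{0\rhd-h(\varphi)},K)\xrightarrow{\ \sim\ }\varinjlim_U\Hom^j(\ex_U^{0\rhd-\psi},K).
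\end{equation}
The left hand side is $H^j(T;\sh(\E i^{-1}K))$, by Theorem~\ref{thm:germ} for $\HH=\{h\}$. The system on the right is constant by Lemma~\ref{lem:bounded}, because $\psi$ is bounded on $U\setminus U'$ for any relatively compact neighborhoods $U'\subset U$ of $T$.
\end{proof}

\subsection{Optimality}
Let $M$ and $\varphi$ be subanalytic, and let $y_0\in N$ belong to the closure of $M\setminus N$. By the curve selection lemma, there is a compact subanalytic arc $C$, issued from $y_0$, which $\varphi$ maps homeomorphically onto an interval $[0,a]$. For a gauge $g$, consider the stable object
\[
K_g:=\kk_M^\E\ctens\ex_C^{0\rhd-g(\varphi)}.
\]
One has $\sh(\E i^{-1}K_g)_{y_0}\simeq\kk$. If $g(s)=\delta s^{-1/n}$, then $K_g$ is $\R$-constructible.

\begin{lemma}\label{lem:arc}
If $\limsup_{s\to0+}(h(s)-g(s))=+\infty$, then $\Hom(\ex_U^{0\rhd-h(\varphi)},K_g)=0$ for any relatively compact open neighborhood $U$ of $y_0$.
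\end{lemma}

\begin{proof}
Identify $C$ with $[0,a]$. As $K_g$ is supported on $C$, Lemma~\ref{lem:bounded} shows that this space does not depend on $U$. By \eqref{eq:hom} and \eqref{eq:J}, any element comes from a section of $\kk_B$ on $\{x\in U,\ t<h(\varphi(x))\}$, where
\[
B=\{(s,t)\in C\times\R\,;\ c\leq t<g(s)+c\}
\]
for some $c$. Shrink $U$ so that $U\cap C=[0,\eta)$ with $h(\eta)>c$. Then $B\cap\{s<\eta,\ t<h(s)\}$ is connected. It is not closed in $\{s<\eta,\ t<h(s)\}$, since $h(s)>g(s)+c$ for some $s\in(0,\eta)$. Hence the section vanishes.
\end{proof}

\begin{theorem}\label{thm:opt}
Let $\HH$ be a filtrant family of gauges, and $T=\{y_0\}$.
\begin{itemize}
\item[(i)] The formula of Theorem~\ref{thm:germ} holds for all stable $K$ if and only if $\HH$ is complete.
\item[(ii)] It holds for all $\R$-constructible $K$ if and only if $\HH$ is slow.
\item[(iii)] The functor $K\mapsto H^0\sh(\E i^{-1}K)_{y_0}$ is not corepresentable in the category of stable objects, nor in that of stable ind-constructible objects.
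\end{itemize}
\end{theorem}

\begin{proof}
(i), (ii) The conditions are sufficient by Theorem~\ref{thm:germ}. Assume that no $h\in\HH$ satisfies $h\leq g_0$ near $0$, where $g_0$ is a gauge, of the form $s^{-1/n}$ in case (ii). Then Lemma~\ref{lem:arc} applies to $g=g_0/2$ and to any $h\in\HH$. For $K=K_g$ and $j=0$, the two sides of the formula are $0$ and $\kk$.

\smallskip\noindent(iii) Assume that $P$ corepresents the functor. By Theorem~\ref{thm:germ}, the universal element comes from $\Hom(\ex_U^{0\rhd-h(\varphi)},P)$ for some $U$ and $h$. In the ind-constructible case we can take $h=s^{-1/n}$. By functoriality,
\[
\Hom(\ex_U^{0\rhd-h(\varphi)},K)\to H^0\sh(\E i^{-1}K)_{y_0}
\]
is surjective for all $K$ in the category. This contradicts Lemma~\ref{lem:arc} for $K=K_{\sqrt h}$.
\end{proof}

The conditions in Theorem~\ref{thm:one} are necessary as well.

\begin{proposition}
Let $M=\R^2_{(x,y)}$, $\varphi=|x|$, $r=|y|$ and $U=(-1,1)^2$. If the formula of Theorem~\ref{thm:one} holds for all $\R$-constructible $K$, then $h$ is slow and $H$ is fast.
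\end{proposition}

\begin{proof}
On $C=[0,1]\times\{0\}$ one has $\psi=h(\varphi)$. Thus $h$ is slow, by the proof of Theorem~\ref{thm:opt}~(ii).

Let $K=\kk_M^\E\ctens\Q\kk_{\{x=0,\ 0<y\leq1,\ t\geq y^{-n}\}}$. Then
\[
\Hom(\ex_U^{0\rhd-\psi},K)\simeq\varinjlim_{c\to+\infty}\varGamma(I_c;\kk),\qquad
I_c=\{y\in(0,1)\,;\ H(y)-y^{-n}>c\}.
\]
For a fast gauge this limit is $\kk$, so $H^0\sh(\E i^{-1}K)_0\simeq\kk$ by Theorem~\ref{thm:one}. If $H$ is not fast, choose $n$ such that $H(y)<y^{-n}$ along a sequence tending to $0$. If $H(y)-y^{-n}$ is bounded from above, the limit is zero. Otherwise, take points $y_m\to0$ in distinct components of $I_0$, with $H(y_m)-y_m^{-n}\to+\infty$. A locally constant function on $I_0$ with value $0$ at $y_{2m}$ and $1$ at $y_{2m+1}$ is not constant on any $I_c$. Hence the limit has dimension at least two.
\end{proof}

\section{Specialization and microlocalization}\label{se:numu}

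In this section $M$ is a real analytic manifold, and $N=\varphi^{-1}(0)$ is a closed submanifold.

\subsection{Conic objects}
Let $V\to N$ be a vector bundle, with bordered compactification $V_\infty$.

\begin{lemma}\label{lem:conic}
For $L\in\Eb_+(\Ik_{V_\infty})$ conic and $v\in V$, one has
\[
H^j\sh(L)_v\simeq\varinjlim_\Lambda\Hom^j(\ex^0_\Lambda,L),
\]
where $\Lambda$ ranges over the conic open neighborhoods of $v$.
\end{lemma}

\begin{proof}
Let $m,q\colon V_\infty\times(\R_{>0})_\infty\to V_\infty$ be the action and the projection. They are semiproper, and $\E m^!L\simeq\E q^!L$ by conicity. For $B\subset V$ open with convex fibers, one has
\[
\RR m_!\kk_{B\times\R_{>0}}\simeq\kk_{\R_{>0}B}[-1],\qquad
\RR q_!\kk_{B\times\R_{>0}}\simeq\kk_B[-1].
\]
By adjunction, $\Hom^j(\ex^0_{\R_{>0}B},L)\simeq\Hom^j(\ex^0_B,L)$, functorially in $B$. Now let $B$ shrink to $v$, and use Lemma~\ref{lem:stalk}.
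\end{proof}

\subsection{Blow-up and normal deformation}
Let $p_\rb\colon M^\rb\to M$ be the real oriented blow-up along $N$, with boundary $S_NM$, and identify $M^\rb\setminus S_NM$ with $M\setminus N$. Set
\[
K^\rb:=\rihom(\pi^{-1}\kk_{M\setminus N},\E p_\rb^{-1}K).
\]
This is the direct image to $M^\rb$ of $K|_{(M\setminus N)_\infty}$, and its restriction to $S_NM$ is $\E\nu_N^\rb K$. If $K$ is stable or ind-constructible, so is $K^\rb$. For $A\subset M^\rb\times\R$ locally closed, one has
\begin{equation}\label{eq:rb}
\Hom^j(\Q\kk_A,K^\rb)\simeq\Hom^j(\Q\kk_{A\cap((M\setminus N)\times\R)},K).
\end{equation}

In the normal deformation, consider $\Omega\simeq M\times\R_{>0}$, its closure $\overline\Omega=\Omega\sqcup T_NM$, the embedding $j_\Omega\colon\Omega\to\overline\Omega$ and the projection $p\colon\overline\Omega\to M$. All these spaces are given their bordered compactifications over $M$. Then $\E\nu_NK$ is the restriction to $T_NM$ of $\E j_{\Omega*}\E j_\Omega^{-1}\E p^{-1}K$. Let $\tau\colon T_NM\to N$ and $\gamma\colon\dot T_NM\to S_NM$ be the projections. We use the following results of \cite[\S\S4--5]{DKnu}, which hold for any $K\in\Eb_+(\Ik_M)$.
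\begin{itemize}
\item[(a)] $\E\nu_NK$ is conic, and the unit $\mathrm{id}\to\E j_{\Omega*}\E j_\Omega^{-1}$ induces an isomorphism $\E i^{-1}K\simeq\E\tau_*\E\nu_NK$.
\item[(b)] The map $\gamma$ extends to a principal $\R_{>0}$-bundle $\tilde\gamma\colon\widetilde\Omega\to M^\rb$, where $\widetilde\Omega=\dot T_NM\sqcup((M\setminus N)\times\R_{>0})$ is open in $\overline\Omega$. Base change along $\tilde\gamma$ identifies the restriction of $\E\nu_NK$ to $\dot T_NM$ with $\E\gamma^{-1}\E\nu_N^\rb K$. The functor $\E\gamma^{-1}$ is fully faithful.
\item[(c)] $\E\mu_NK$ is conic, and is the enhanced Fourier-Sato transform of $\E\nu_NK$. This transform is an equivalence, and sends $\epsilon^+(F)$ to $\epsilon^+(F^\wedge)$ for any conic sheaf $F$.
\end{itemize}

Let $U\subset M$ and $\widetilde U\subset p_\rb^{-1}(U)$ be open subsets. Set
\[
U'=\widetilde U\setminus S_NM,\quad W=U\cap N,\quad\widetilde W=\widetilde U\cap S_NM,\quad
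\Lambda=\tau^{-1}W\setminus\gamma^{-1}\widetilde W.
\]
By (a) and (b), one has
\begin{equation}\label{eq:ab}
\begin{split}
\Hom^j(\ex^0_{\tau^{-1}W},\E\nu_NK)&\simeq\Hom^j(\ex^0_W,\E i^{-1}K),\\
\Hom^j(\ex^0_{\gamma^{-1}\widetilde W},\E\nu_NK)&\simeq\Hom^j(\ex^0_{\widetilde W},\E\nu^\rb_NK).
\end{split}
\end{equation}

\begin{lemma}\label{lem:ladder}
There is a morphism of long exact sequences, functorial in $(h,U,\widetilde U)$,
\[
\xymatrix@C=3ex@R=4ex{
\Hom^j(\PP^h_{U\setminus U'},K)\ar[r]\ar[d]&\Hom^j(\PP^h_U,K)\ar[r]\ar[d]&\Hom^j(\PP^h_{U'},K)\ar[r]^-{+1}\ar[d]&\\
\Hom^j(\ex^0_\Lambda,\E\nu_NK)\ar[r]&\Hom^j(\ex^0_W,\E i^{-1}K)\ar[r]&\Hom^j(\ex^0_{\widetilde W},\E\nu_N^\rb K)\ar[r]^-{+1}&
}
\]
where the second vertical arrow is restriction to $N$, and the third is restriction to $S_NM$, via \eqref{eq:rb}.
\end{lemma}

\begin{proof}
Consider the open subsets $O'=\tilde\gamma^{-1}\widetilde U\subset O=p^{-1}U$ of $\overline\Omega$, and the triangle
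\[
\PP^h_{O'}\to\PP^h_O\to\PP^h_{O\setminus O'}\xrightarrow{+1}
\]
attached to the function $\varphi\circ p$. On $\Omega$, it is the pull-back of the analogous triangle for $U'\subset U$. On $T_NM$, it restricts to $\ex^0_{\gamma^{-1}\widetilde W}\to\ex^0_{\tau^{-1}W}\to\ex^0_\Lambda\xrightarrow{+1}$. For each of its terms $P$, take the composition
\begin{align*}
\Hom^j(\E j_\Omega^{-1}P,\E j_\Omega^{-1}\E p^{-1}K)
&\simeq\Hom^j(P,\E j_{\Omega*}\E j_\Omega^{-1}\E p^{-1}K)\\
&\to\Hom^j(P|_{T_NM},\E\nu_NK).
\end{align*}
Preceded by the pull-back from $M$ to $\Omega$ and followed by \eqref{eq:ab}, it gives the vertical arrows. Since $\PP^h_O\simeq\E p^{-1}\PP^h_U$, the second arrow is restriction to $N$, by naturality of the unit in (a). Since $\PP^h_{O'}|_{\widetilde\Omega}\simeq\E\tilde\gamma^{-1}\PP^h_{\widetilde U}$, the third is restriction to $S_NM$, by naturality of the base change in (b).
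\end{proof}

\subsection{Germ formulas}

\begin{theorem}\label{thm:numu}
Assume {\rm(A)} or {\rm(B)}. Let $y_0\in N$, $v_0\in(T_NM)_{y_0}$ and $\xi_0\in(T_N^*M)_{y_0}$. Then
\begin{align}
H^j\sh(\E\nu_NK)_{v_0}&\simeq\varinjlim_{h\in\HH,\ U}\Hom^j(\PP^h_U,K),\tag{i}\\
H^j\sh(\E\mu_NK)_{\xi_0}&\simeq\varinjlim_{h\in\HH,\ U,\ Z}\Hom^j(\PP^h_{U\cap Z},K).\tag{ii}
\end{align}
In {\rm(i)}, $U$ is open with $v_0\notin C_N(M\setminus U)$. In {\rm(ii)}, $U$ is an open neighborhood of $y_0$, and $Z$ is closed with $C_N(Z)_{y_0}\subset\{v\,;\ \langle v,\xi_0\rangle>0\}\cup\{0\}$. If $K$ is stable, one can replace $\PP^h$ with $\ex^{0\rhd-h(\varphi)}$.
\end{theorem}

\begin{proof}
(i) If $v_0=0$, Lemmas~\ref{lem:conic} and \ref{lem:stalk}, together with \eqref{eq:ab}, identify the left hand side with $H^j\sh(\E i^{-1}K)_{y_0}$. The condition on $U$ means $y_0\in U$, and Theorem~\ref{thm:germ} applies.

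If $v_0\neq0$, the left hand side is likewise $H^j\sh(\E\nu_N^\rb K)_{\gamma(v_0)}$. The sets $\widetilde U\setminus S_NM$, for $\widetilde U$ an open neighborhood of $\gamma(v_0)$ in $M^\rb$, are cofinal among the sets $U$. We conclude by \eqref{eq:rb} and Theorem~\ref{thm:germ} for $K^\rb$ and $\varphi\circ p_\rb$.

\smallskip\noindent(ii) Trivialize $T_NM$ near $y_0$. Let $W$ range over the open neighborhoods of $y_0$ in $N$, and $\Gamma$ over the closed convex cones contained in $\{\langle v,\xi_0\rangle>0\}\cup\{0\}$. By \cite[Lemma~3.7.10]{KS90} one has $(\kk_{\Gamma\times W})^\wedge\simeq\kk_{\operatorname{Int}\Gamma^\circ\times W}$, and the sets $\operatorname{Int}\Gamma^\circ\times W$ form a fundamental system of conic neighborhoods of $\xi_0$. Hence, by Lemma~\ref{lem:conic} and (c),
\[
H^j\sh(\E\mu_NK)_{\xi_0}\simeq\varinjlim_{\Gamma,W}\Hom^j(\ex^0_{\Gamma\times W},\E\nu_NK).
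\]
Write $\Gamma\times W=\tau^{-1}W\setminus\gamma^{-1}\widetilde W$. The sets $\widetilde W$ so obtained form a fundamental system of neighborhoods in $S_NM$ of the compact set
\[
T'=\{\theta\in(S_NM)_{y_0}\,;\ \langle\theta,\xi_0\rangle\leq0\}.
\]
In Lemma~\ref{lem:ladder}, pass to the limit over $h\in\HH$, $U\ni y_0$ and $\widetilde U\supset T'$. The lower left term becomes $H^j\sh(\E\mu_NK)_{\xi_0}$. The second and third vertical arrows become isomorphisms by Theorem~\ref{thm:germ}. Hence so does the first.

Finally, the condition on $Z$ means that the closure of $Z\setminus N$ in $M^\rb$ does not meet $T'$. Thus the sets $U\setminus U'$ are cofinal among the sets $U\cap Z$.
\end{proof}

Take local coordinates $(x,y)$ centered at $y_0$, with $N=\{x=0\}$. Fix $c>1$ so large that the closure of $\{|x|<e^{-c},\ |y|<1/\log c\}$ lies in the chart. For $v_0\neq0$ and any $\xi_0$, set
\begin{align*}
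A_0&=\{(x,y,t)\,;\ t\geq c,\ |x|<e^{-t},\ |y|<1/\log t\},\\
A_{v_0}&=A_0\cap\Bigl\{x\neq0,\ \Bigl|\frac{x}{|x|}-\frac{v_0}{|v_0|}\Bigr|<\frac1{\log t}\Bigr\},\\
A^{\xi_0}&=A_0\cap\Bigl\{\langle x,\xi_0\rangle\geq\frac{|x|}{\log t}\Bigr\}.
\end{align*}

\begin{theorem}\label{thm:explicit}
Let $K$ be stable and ind-constructible. For any $v_0\in(T_NM)_{y_0}$ and $\xi_0\in(T_N^*M)_{y_0}$, there are functorial isomorphisms
\begin{align*}
\sh(\E i^{-1}K)_{y_0}&\simeq\FHom(\Q\kk_{A_0},K),\\
\sh(\E\nu_NK)_{v_0}&\simeq\FHom(\Q\kk_{A_{v_0}},K),\\
\sh(\E\mu_NK)_{\xi_0}&\simeq\FHom(\Q\kk_{A^{\xi_0}},K).
\end{align*}
\end{theorem}

\begin{proof}
We may replace $M$ with the chart. Take $\varphi=|x|$, $h(s)=\max(1,-\log s)$ and $H(s)=e^{1/s}$. For $t\geq c$, the condition $t<\min(h(\varphi),H(r))$ reads $|x|<e^{-t}$ and $r<1/\log t$. By Lemma~\ref{lem:bounded}, the part $t<c$ of an object $\ex_U^{0\rhd-\psi}$ can be discarded.

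The first formula is then Theorem~\ref{thm:one} for $r=|y|$. It gives the second for $v_0=0$. For $v_0\neq0$, use \eqref{eq:rb} and Theorem~\ref{thm:one} on $M^\rb$, with $r=\max(|y|,|\theta-v_0/|v_0||)$ and $\theta=x/|x|$.

For the third formula, let $\psi_0$ be attached to $r=|y|$ on $M$, and $\psi_1$ to $r=\max(|y|,\langle\theta,\xi_0\rangle)$ on $M^\rb$. Then $\psi_1\leq\psi_0$ on $M\setminus N$, and $\psi_1$ is infinite exactly on $T'$. Consider the commutative square
\[
\xymatrix@R=4ex{
\ex_{U'}^{0\rhd-\psi_1}\ar[r]\ar[d]&\ex_U^{0\rhd-\psi_0}\ar[d]\\
\ex_{U'}^{0\rhd-h(\varphi)}\ar[r]&\ex_U^{0\rhd-h(\varphi)},
}
\]
which comes from monomorphisms of sheaves. By \eqref{eq:psi}, the vertical arrows induce isomorphisms on $\varinjlim_{U\ni y_0,\,\widetilde U\supset T'}\Hom^j(\ast,K)$. The same then holds for the morphism between the cokernels of the rows. The lower cokernel computes $\sh(\E\mu_NK)_{\xi_0}$, by Theorem~\ref{thm:numu}. In the upper row, Lemma~\ref{lem:bounded} allows us to fix a large $U$, to replace $U'$ with $U\setminus N$, and to discard the part $t<c$. Its cokernel then becomes $\Q\kk_{A^{\xi_0}}$.
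\end{proof}

\section{Inverse images and duality}\label{se:inv}

Proposition~\ref{pro:sect} contains more than a germ formula, since it allows supports. Applying it on a product, we will test inverse images against any $\R$-constructible object.

\subsection{A left adjoint to the inverse image}
Let $X$ be a compact subanalytic space, and $\varphi,\rho'\geq0$ subanalytic functions on $X$. Let $i$ be the embedding of $\varphi^{-1}(0)$, and set
\[
S=\{\varphi=\rho'=0\},\qquad S_h=\{\rho'\leq1/h(\varphi)\}.
\]
For $K$ stable, $\Hom^j(\ex_{S_h}^{0\rhd-h(\varphi)},K)$ does not change if $S_h$ is cut by $\{\varphi<\eta\}$, by Lemma~\ref{lem:bounded}. In particular, these spaces form an inductive system in $h$. Under (A) or (B), Proposition~\ref{pro:sect} with $\rho=1$ reads
\begin{equation}\label{eq:closed}
\Hom^j(\ex^0_S,\E i^{-1}K)\simeq\varinjlim_{h\in\HH}\Hom^j(\ex_{S_h}^{0\rhd-h(\varphi)},K).
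\end{equation}

We also need the following result of \cite[\S4.9]{DK16}. Let $q_1,q_2$ be the projections from a product of two subanalytic spaces. If $L$ is $\R$-constructible and $K$ is any stable object, then
\begin{equation}\label{eq:ext}
\DE L\cetens K\simeq\cihom(\E q_1^{-1}L,\E q_2^!K).
\end{equation}

Let $f\colon Y\to M$ be a morphism of compact subanalytic spaces, and let $d_Y,d_M$ be subanalytic distances on $Y$ and $M$. On $X=Y\times Y\times M$, with points $(y,y',x)$ and projections $q_{12}$, $q_3$, set
\[
\varphi=d_M(f(y'),x),\qquad\Delta_h=\{d_Y(y,y')\leq1/h(\varphi)\}.
\]
For a gauge $h$, define
\[
f_hL:=\E q_{3!!}\bigl(\ex_{\Delta_h}^{0\rhd-h(\varphi)}\ctens\E q_{12}^{-1}(L\cetens\omega_Y^\E)\bigr)\in\Eb(\Ik_M).
\]

\begin{theorem}\label{thm:adj}
Let $L\in\Eb(\Ik_Y)$ be $\R$-constructible, and $K\in\Eb(\Ik_M)$ stable.
\begin{itemize}
\item[(i)] With $h$ ranging over all gauges, one has
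\[
\Hom^j(L,\E f^{-1}K)\simeq\varinjlim_h\Hom^j(f_hL,K).
\]
\item[(ii)] If $K$ is ind-constructible and $h$ is a slow gauge, one has
\[
\FHom(L,\E f^{-1}K)\simeq\FHom(f_hL,K).
\]
\end{itemize}
These isomorphisms are functorial in $L$ and $K$.
\end{theorem}

\begin{proof}
Set $\widetilde K=\DE L\cetens\kk_Y^\E\cetens K$. It is stable, and it is ind-constructible if $K$ is. The projection $q_{12}$ identifies $\varphi^{-1}(0)$ with $Y\times Y$. For $\rho'=d_Y(y,y')$, it identifies $S$ with the diagonal. By \eqref{eq:ext},
\[
\E i^{-1}\widetilde K\simeq\DE L\cetens\E f^{-1}K\simeq\cihom(\E q_1^{-1}L,\E q_2^!\E f^{-1}K).
\]
Hence
\begin{align*}
\FHom(\ex^0_S,\E i^{-1}\widetilde K)
&\simeq\FHom\bigl(\E q_{2!!}(\ex^0_S\ctens\E q_1^{-1}L),\E f^{-1}K\bigr)\\
&\simeq\FHom(L,\E f^{-1}K).
\end{align*}
On the other hand, \eqref{eq:ext} also gives
\[
\widetilde K\simeq\DE(L\cetens\omega_Y^\E)\cetens K\simeq\cihom\bigl(\E q_{12}^{-1}(L\cetens\omega_Y^\E),\E q_3^!K\bigr),
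\]
so that $\FHom(\ex_{\Delta_h}^{0\rhd-h(\varphi)},\widetilde K)\simeq\FHom(f_hL,K)$. Both statements now follow from \eqref{eq:closed}, with $\HH=\{h\}$ in case (ii).
\end{proof}

The compactness of $M$ is inessential. In general, let $k\colon M'\to M$ be a compact subanalytic neighborhood of $f(Y)$, apply the theorem to $\E k^!K$, and compose $f_h$ with $\E k_{!!}$.

\begin{corollary}
Let $N\subset M$ be as in \S\ref{se:numu}. Let $\Phi$ be $\E\nu_N$ or $\E\mu_N$, and let $L$ be an $\R$-constructible object on $(T_NM)_\infty$ or $(T_N^*M)_\infty$, respectively, supported over a compact subset of $N$. There is an object $L'\in\Eb(\Ik_M)$ such that
\[
\FHom(L,\Phi K)\simeq\FHom(L',K),
\]
functorially in the stable ind-constructible object $K$.
\end{corollary}

\begin{proof}
The inverse Fourier-Sato transform preserves the conditions on $L$. By (c), we may thus assume $\Phi=\E\nu_N$.

By \cite[\S2.4]{DKnu}, the bordered normal deformation is realized in a real analytic manifold $\check M$, with a proper map $\check p\colon\check M\to M$. Set
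\[
K'=\rihom(\pi^{-1}\kk_\Omega,\E\check p^{-1}K).
\]
This is the direct image of $\E p_\Omega^!K[-1]$, where $p_\Omega\colon\Omega_\infty\to M$ is the projection. Hence $K'$ is stable, and $K\mapsto K'$ has a left adjoint. Moreover, $K'$ is ind-constructible by Lemma~\ref{lem:ind}.

Choose a compact subanalytic neighborhood in $N$ of the projection of the support of $L$, and let $Y\subset\check M$ be the part of $\overline{T_NM}$ lying over it. Then $Y$ is compact. Regarding $L$ as an object on $Y$ by extension by zero, one has $\FHom(L,\E\nu_NK)\simeq\FHom(L,K'|_Y)$. We conclude by Theorem~\ref{thm:adj}~(ii).
\end{proof}

\subsection{Duality}
Let $M$ be a compact subanalytic space with a subanalytic distance $d$, and let $h$ be a slow gauge. Set
\[
\mathsf S_hL:=\E q_{2!!}\bigl(\ex_{M\times M}^{0\rhd-h(d)}\ctens\E q_1^{-1}L\bigr).
\]
The next result says that $\mathsf S_h$ behaves as the inverse of a Serre functor. It is analogous to the Sabloff-Serre duality of Kuo and Li \cite{KL} for sheaves with a fixed isotropic microsupport. Here, one kernel works for all constructible objects.

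\begin{corollary}
For $\R$-constructible $K,L\in\Eb(\Ik_M)$, there is a functorial isomorphism
\[
\FHom(K,L)^*\simeq\FHom(\mathsf S_hL,K).
\]
\end{corollary}

\begin{proof}
Set $G=\sh(\DE L\ctens K)$. By \cite[Propositions~3.12 and 3.13]{DK21}, $\sh$ preserves $\R$-constructibility and commutes with duality on $\R$-constructible objects. Hence $G$ is $\R$-constructible, with Verdier dual $\sh\,\cihom(K,L)$. Then
\begin{align*}
\FHom(K,L)^*&\simeq\rsect(M;G)\\
&\underset{(*)}\simeq\FHom(\ex_{M\times M}^{0\rhd-h(d)},\DE L\cetens K)\\
&\underset{(**)}\simeq\FHom(\mathsf S_hL,K).
\end{align*}
Here $(*)$ is \eqref{eq:closed} for $\varphi=d$, $\rho'=0$ and $\HH=\{h\}$, and $(**)$ follows from \eqref{eq:ext}.
\end{proof}

\appendix

\section{Complements on sheaves and ind-sheaves}\label{se:app}

We prove here the two results used in \S\ref{se:germ}.

\subsection{Cusps}
For $0<a<1$ and an integer $n\geq1$, consider the contractible open set
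\[
C^d_{a,n}=\{x\in\R^d\,;\ 0<x_1<a,\ 0<x_{k+1}<x_k^n\text{ for }1\leq k<d\}.
\]
It shrinks when $a$ decreases or $n$ increases.

\begin{lemma}\label{lem:cusp}
A subanalytic subset $\Sigma\subset\R^d$ of dimension $<d$ is disjoint from some $C^d_{a,n}$. In particular, a weakly $\R$-constructible complex on $\R^d$ has constant cohomology sheaves on some $C^d_{a,n}$.
\end{lemma}

\begin{proof}
The case $d=1$ is clear. For $d>1$, let $\Sigma'$ be the closure of $\Sigma\cap\{x_d>0\}$. Then $\Sigma'\cap\{x_d=0\}$ has dimension $<d-1$. By induction, for small $a$ and large $n$ it does not meet $B\cap\{x_{d-1}>0\}$, where $B$ is the closure of $C^{d-1}_{a,n}$.

Thus $x_d=0$ implies $x_{d-1}=0$ on the compact set $\Sigma'\cap(B\times[0,1])$. The \L ojasiewicz inequality gives $x_d\geq\delta x_{d-1}^m$ on this set, for some $\delta>0$ and $m$. As $x_{d-1}\leq a<1$, we can take $\delta=1$ by increasing $m$. Then $\Sigma$ does not meet $C^d_{a,\max(n,m)}$.
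\end{proof}

\subsection{Sections near a closed subset}
Let $X$ be a good space, and $\varphi,\rho,\rho'\colon X\to\R_{\geq0}$ continuous functions, with $\rho$ compactly supported. Let $i$ be the embedding of $\varphi^{-1}(0)$, and define $S$ and $S_{h,\eta}$ by \eqref{eq:S}.

\begin{proposition}\label{pro:taut}
Let $F\in\Db(\Ik_X)$. Assume that $\HH$ is complete, or else that $\HH$ is slow, $X,\varphi,\rho,\rho'$ are subanalytic, and $F$ is ind-constructible. Then
\[
\varinjlim_{h,\eta}\Hom^j(\kk_{S_{h,\eta}},F)\xrightarrow{\ \sim\ }\Hom^j(\kk_S,i^{-1}F).
\]
\end{proposition}

\begin{proof}
(i) By \eqref{eq:J}, and since $J$ commutes with $i^{-1}$, we may assume that $F$ is a complex of sheaves, weakly $\R$-constructible in the second case. The sets attached to $(\rho,\rho')$ are the differences of those attached to $(\rho,0)$ and $(\min(\rho,\rho'),0)$. By the five lemma, we may assume $\rho'=0$.

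Take $R\geq\max(1,\sup\rho)$. The map
\[
(\rho,\varphi)\colon\{\rho>0\}\to Q:=(0,R]_u\times[0,+\infty)_s
\]
is proper. Let $G$ be the direct image of $F$, and set
\[
Q_0=(0,R]\times\{0\},\qquad Q_{h,\eta}=\{(u,s)\in Q\,;\ s<\eta,\ u>1/h(s)\}.
\]
By proper base change, we have to prove
\begin{equation}\label{eq:plane}
\varinjlim_{h,\eta}H^j(Q_{h,\eta};G)\xrightarrow{\ \sim\ }H^j(Q_0;G).
\end{equation}

\smallskip\noindent(ii) Assume that $\HH$ is complete. Since $Q_0$ is closed in the paracompact space $Q$, its cohomology is the limit of that of its open neighborhoods \cite[Remark~2.6.9]{KS90}. It is thus enough to show that any such neighborhood $W$ contains some $Q_{h,\eta}$.

Choose $s_n$ strictly decreasing to $0$ with $[1/n,R]\times[0,s_n]\subset W$ for $n\geq1$, and a gauge $g$ with $g(s_{n+1})=n$. Take $h\in\HH$ and $\eta<s_1$ such that $h\leq g$ on $[0,\eta]$. If $(u,s)\in Q_{h,\eta}$ and $s_{n+1}\leq s\leq s_n$, then $u>1/n$. Hence $Q_{h,\eta}\subset W$.

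\smallskip\noindent(iii) In the second case, $G$ is the restriction of a weakly $\R$-constructible complex on $\R^2$. By Lemma~\ref{lem:cusp}, it has constant cohomologies on
\[
C^2_{a,n}=\{0<u<a,\ 0<s<u^n\}.
\]
The gauges with $h(s)\leq s^{-1/n}$ near $0$ are cofinal in $\HH$. Fix one of them, and set $G'=G_{\{s>0\}}$. In order to get \eqref{eq:plane}, it suffices to prove $\varinjlim_\eta H^j(Q_{h,\eta};G')=0$.

Fix $b\in(0,a)$, and cover $Q_{h,\eta}$ by its closed subsets $u\geq b$ and $u\leq b$. For small $\eta$, the first one is $[b,R]\times[0,\eta)$, and their intersection is $\{b\}\times[0,\eta)$. In the limit these have no cohomology, since $G'$ vanishes on the compact set $[b,R]\times\{0\}$.

Let $P$ be the second subset. For small $\eta$ one has $P\setminus Q_0\subset C^2_{a,n}$, because $u>1/h(s)\geq s^{1/n}$. Hence the cohomologies of $G'|_P$ are of the form $E_{P\setminus Q_0}$, for vector spaces $E$. As $h$ is non-increasing, the homotopy $(u,\lambda s)$, $0\leq\lambda\leq1$, retracts $P$ onto $P\cap Q_0$. Thus $\rsect(P;E_{P\setminus Q_0})\simeq0$, and $\rsect(P;G')\simeq0$. The Mayer-Vietoris sequence ends the proof.
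\end{proof}

\subsection{A vanishing result}
Let $M$ be a subanalytic space, $\varphi,r\geq0$ subanalytic functions, and $U_0\subset M$ a relatively compact subanalytic open subset. For gauges $h$ and $H$, set
\[
A_\eta=\{(x,t)\in U_0\times\R\,;\ \varphi(x)<\eta,\ r(x)<\eta,\ H(r(x))\leq t<h(\varphi(x))\}.
\]

\begin{proposition}\label{pro:van}
If $h$ is slow, $H$ is fast, and $F\in\Db(\Ik_{M\times\cR})$ is ind-constructible, then
\[
\varinjlim_{\eta\to0+}\Hom^j(\kk_{A_\eta},F)=0.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:J}, we may assume that $F$ is a weakly $\R$-constructible complex of sheaves. Let $G$ be the direct image of $F|_{U_0\times(1,+\infty)}$ by the map
\[
(x,t)\mapsto(r,u,s)=(r(x),1/t,\varphi(x))\in\R^2\times\R_{\geq0}.
\]
This map extends subanalytically to the compact set $\overline{U_0}\times[1,+\infty]$. Hence $G$ is weakly $\R$-constructible. For small $\eta$, adjunction gives $\RHom(\kk_{A_\eta},F)\simeq\RHom(\kk_{B_\eta},G)$, where
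\[
B_\eta=\{0<r<\eta,\ 0\leq s<\eta,\ 1/h(s)<u\leq1/H(r)\}.
\]

Apply Lemma~\ref{lem:cusp} to $G$ and to $G|_{\{s=0\}}$. We get an open subset
\[
D=\{0<r<a,\ 0<u<r^n,\ 0\leq s<u^n\}
\]
of $\R^2\times\R_{\geq0}$, such that $G$ has constant cohomologies on $D\cap\{s>0\}$ and on $D\cap\{s=0\}$. For small $\eta$, on $B_\eta$ one has $u\leq1/H(r)<r^n$ and $u>1/h(s)\geq s^{1/n}$. Thus $B_\eta\subset D$, and $\RHom(\kk_{B_\eta},G)$ only depends on $G|_D$.

By d\'evissage, we may then replace $G$ with $E_{\{s>0\}}$ or $E_{\{s=0\}}$, for a vector space $E$. Both are of the form $q^!G_0$, where $q(r,u,s)=(r,s)$. The non-empty fibers of $q|_{B_\eta}$ are half-open intervals, so that $\RR q_!\kk_{B_\eta}\simeq0$. Hence
\[
\RHom(\kk_{B_\eta},q^!G_0)\simeq\RHom(\RR q_!\kk_{B_\eta},G_0)\simeq0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. D. Milman,
\emph{Semianalytic and subanalytic sets},
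Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.

\bibitem{DK16} A. D'Agnolo and M. Kashiwara,
\emph{Riemann-Hilbert correspondence for holonomic D-modules},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 69--197.

\bibitem{DK18} \bysame,
\emph{A microlocal approach to the enhanced Fourier-Sato transform in dimension one},
Adv. Math. \textbf{339} (2018), 1--59.

\bibitem{DKnu} \bysame,
\emph{Enhanced specialization and microlocalization},
Selecta Math. (N.S.) \textbf{27} (2021); \texttt{arXiv:1908.01276}.

\bibitem{DK21} \bysame,
\emph{On a topological counterpart of regularization for holonomic $\mathcal D$-modules},
J. \'Ec. polytech. Math. \textbf{8} (2021), 27--55; \texttt{arXiv:2002.06520}.

\bibitem{DK23} \bysame,
\emph{Enhanced nearby and vanishing cycles in dimension one and Fourier transform},
Publ. Res. Inst. Math. Sci. \textbf{59} (2023), 543--570.

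\bibitem{HH} B. Hepler and A. Hohl,
\emph{Moderate growth and rapid decay nearby cycles via enhanced ind-sheaves},
\texttt{arXiv:2206.06095}.

\bibitem{Ito} Y. Ito,
\emph{Note on the relation between enhanced ind-sheaves and enhanced subanalytic sheaves},
Rend. Sem. Mat. Univ. Padova \textbf{154} (2025), 171--226.

\bibitem{KS90} M. Kashiwara and P. Schapira,
\emph{Sheaves on manifolds},
Grundlehren der Mathematischen Wissenschaften \textbf{292}, Springer, Berlin (1990).

\bibitem{KS01} \bysame,
\emph{Ind-sheaves}, Ast\'erisque \textbf{271} (2001).

\bibitem{KS06} \bysame,
\emph{Categories and sheaves},
Grundlehren der Mathematischen Wissenschaften \textbf{332}, Springer, Berlin (2006).

\bibitem{KL} C. Kuo and W. Li,
\emph{Spherical adjunction and Serre functor from microlocalization},
\texttt{arXiv:2210.06643}.

\end{thebibliography}
\end{document}
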